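# Prescribed noise-induced transitions in generalized Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sato found numerically that noise-induced chaos and noise-induced order coexist in a six-dimensional generalized Hénon map. For the same family and the same noise, in every dimension $N\ge3$, we prove that the $N-1$ leading Lyapunov exponents can be prescribed at two noise levels, up to a common factor and an arbitrarily small error. This holds with probability one on open sets of parameters and initial states. In particular, (i) the number of positive exponents can fall while the entropy rises, and (ii) for even $N$, it can rise while the period-two component of the signal is amplified. The reported sequence $4\to3\to4\to5$ is obtained as a special case.

---

Noise can turn regular motion into chaos, which is called noise-induced chaos (NIC) [2]. It can also turn chaos into regular motion, which is called noise-induced order (NIO) [3]. For one-dimensional maps, NIO and repeated transitions have been proved with computer assistance [4–6], and Nisoli gave a general sufficient condition [7]. Blumenthal and Nisoli extended NIO to fiber-contracting skew products, which have at most one positive exponent, and asked for examples beyond skew products [8]. All exponents have been estimated for strongly expanding coupled maps with noise [9].

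With several expanding directions, the indicators of order can disagree. Chen and Sato [1] followed the number $\kappa$ of positive exponents, and their sum $H$ as a measure of the Kolmogorov–Sinai entropy. In their simulations $\kappa$ passed through $4,3,4,5$ as the noise grew. They saw a loss of an expanding direction together with higher entropy, and a gain together with a period-two peak. To our knowledge, neither effect has been proved. We prove both in their family, and show that the jump of the leading spectrum is arbitrary up to scale.

Put $m=N-1\ge2$. The random generalized Hénon map [1,10] is the recursion

$$x_{t+m}=a-x_t^2-bx_{t-1}+\varepsilon\xi_{t+m},\tag{1}$$

where the $\xi_t$ are independent and uniform on $[-1,1]$. A state consists of $N$ consecutive values. We write $\lambda_1\ge\dots\ge\lambda_N$ for the exponents and $\Omega=[-1-a/2,\,1+a/2]^N$. The period-two amplitude is

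$$\Gamma=\lim_{T\to\infty}\frac1T\Big|\sum_{t<T}(-1)^tx_t\Big|.$$

**Theorem 1.** Let $r\ge2$ and $\theta>0$, and let $u^1,\dots,u^r\in\mathbb R^m$ have nonincreasing entries. There are $\omega>0$ and a nonempty open set of parameters $(a,b,\varepsilon_1,\dots,\varepsilon_r)$, with $b>0$ and $0<\varepsilon_1<\dots<\varepsilon_r$, for each of which $\Omega$ is invariant and contains a nonempty open set $U$ with the following properties. Let $E_i$ be the event that $\lambda_N<0$ and $|\lambda_j/\omega-u^i_j|<\theta$ for all $j\le m$.

- (a) At noise $\varepsilon_1$, $E_1$ has probability one from every state in $U$.
- (b) At noise $\varepsilon_i$, $E_i$ has positive probability from every state in $U$.
- (c) At noise $\varepsilon_r$, $E_r$ has probability one from every state in $\Omega$.
- (d) If $N$ is even, $\Gamma$ is almost surely within $\theta$ of $\sqrt5/(2m)$ in (a), and within $\theta$ of $\sqrt5/2$ in (c).

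For $r=2$ both spectra occur almost surely. Thus $\kappa$ can jump between any two values in $\{0,\dots,m\}$. When both values are positive, the ratio of the entropies can approximate any positive number.

**Theorem 2.** Let $\kappa_1,\dots,\kappa_r\in\{0,\dots,m\}$ satisfy $\kappa_2\le\dots\le\kappa_r$. There are parameters and sets $U$ as in Theorem 1 such that $\kappa=\kappa_i$ almost surely at noise $\varepsilon_i$. This holds from every state in $U$ for $i=1$, and from every state in $\Omega$ for $i\ge2$. If $\kappa_2\ge1$, the entropies at $\varepsilon_2,\dots,\varepsilon_r$ can be made to exceed that at $\varepsilon_1$ by any given factor. For even $N$, $\Gamma$ is as in (d), with the larger value at all $i\ge2$.

Table I gives the case corresponding to [1].

| Noise level | $\varepsilon_1$ | $\varepsilon_2$ | $\varepsilon_3$ | $\varepsilon_4$ |
|---|---|---|---|---|
| $\kappa$ | 4 | 3 | 4 | 5 |
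| $H$ | $h$ | $>h$ | $>h$ | $>h$ |
| $\Gamma$, within $\theta$ | $\sqrt5/10$ | $\sqrt5/2$ | $\sqrt5/2$ | $\sqrt5/2$ |
| Initial states | $U$ | $\Omega$ | $\Omega$ | $\Omega$ |

*Table I. An instance of Theorem 2 for $N=6$. Each column holds with probability one.*

To explain the mechanism, call the residue classes of $t$ modulo $m$ *channels*. Equation (1) is a ring of $m$ quadratic maps, each driven by its predecessor, as in the space-time view of delay systems [11]. In a long periodic window, each channel rescales to a quadratic map [12]. We show that its parameter is set by its phase lag behind the predecessor. We then design a window in which only chosen patterns of lags can persist. Stronger noise destroys one pattern and selects another. Selection of attractors by noise was studied numerically by Kaneko [13], and their destruction under bounded noise by Zmarrou and Homburg [14].

The rescaled channel is the chain

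$$y'=\alpha-y^2+\sigma\zeta,\qquad \zeta=\sum_{i\ge0}4^{-i}\xi_i\in[-\tfrac43,\tfrac43].\tag{2}$$

Call $\alpha$ *confined* at $\sigma>0$ if $1<\alpha<2-4\sigma$, and *leaky* if $\alpha>2-\sigma$ or $\alpha\le-1$.

**Lemma 1.** For confined $\alpha$, the chain (2) has a unique compactly supported stationary measure. The mean $\chi(\alpha,\sigma)$ of $\log|2y|$ under it is continuous in $(\alpha,\sigma)$. There are $\alpha$ arbitrarily close to $2$ with $\chi>0$ for all small $\sigma$. A dense set of $\alpha\in(1,2)$ has $\chi<0$ for all small $\sigma$.

A *list* is an element of $(1,2)^m$. It is confined if all its entries are, and leaky if some entry is. Informally, an orbit *locks* into a list when its channels follow (2) with those parameters. The precise definition is in S3.

**Proposition.** Fix $\theta>0$ and finitely many lists $(\alpha_{ij})_{j\le m}$. Fix finitely many values of $\sigma$, at each of which every list is confined or leaky, and some list is confined. There are an integer $p$ and an open set of parameters, with one noise level $\varepsilon$ for each $\sigma$ and in the same order, such that $\Omega$ is invariant and the following hold.

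- (A) Every orbit in $\Omega$ almost surely locks into a confined list, and remains locked.
- (B) At a level where list 1 is confined, a nonempty open set $U$ of states is locked into it. From $U$, at any higher level where list 1 is leaky, each confined list is reached with positive probability.
- (C) On locking into list $i$, almost surely $\lambda_N<0$, and $mp\lambda_1,\dots,mp\lambda_m$ are within $\theta$ of the numbers $\chi(\alpha_{ij},\sigma)$ in decreasing order.
- (D) For even $N$, $\Gamma$ is within $\theta$ of $\sqrt5/(2m)$ on locking into list 1, and of $\sqrt5/2$ on locking into any other list.

The Lemma and the Proposition are proved in the supplemental materials.

*Proof of Theorem 1.* Put $\sigma_{r+1}=1$ and choose $\sigma_r,\dots,\sigma_1$ in turn. Lemma 1 gives two points of $(2-\sigma_{i+1},2)$ and a level $\sigma_i<\sigma_{i+1}$ at which they are confined and have exponents of opposite signs. Between these points $\chi(\cdot,\sigma_i)$ takes all values near zero. For small $\omega_0>0$ we can therefore choose list $i$ there with $\chi(\alpha_{ij},\sigma_i)=\omega_0u^i_j$.

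At $\sigma_i$, the lists before $i$ are leaky and the others are confined. Apply the Proposition with tolerance less than $\min(\theta,\omega_0\theta)$, and put $\omega=\omega_0/(mp)$. ∎

*Proof of Theorem 2.* Choose $\alpha^{(2)}$, $\alpha^{(r+1)}$ and $\sigma_r$ so that both points are confined, with positive and negative exponent respectively, for all $\sigma\le\sigma_r$. For $i=r,\dots,3$, take a confined $\alpha^{(i)}$ from the dense set of Lemma 1, so close to $\alpha^{(2)}$ that its exponent is positive at $\sigma_i,\dots,\sigma_r$. Then take $\sigma_{i-1}<\sigma_i$ so small that its exponent is negative for all $\sigma\le\sigma_{i-1}$.

Let list 2 contain $\kappa_2$ copies of $\alpha^{(2)}$, $\kappa_i-\kappa_{i-1}$ copies of $\alpha^{(i)}$ for $3\le i\le r$, and $m-\kappa_r$ copies of $\alpha^{(r+1)}$. Choose list 1 and $\sigma_1$ as in the previous proof, with $\kappa_1$ positive exponents, as small as desired, and the rest negative. Apply the Proposition. ∎

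We have shown that the number of expanding directions, the entropy and the periodicity of (1) need not give the same verdict on whether noise creates order. The map is not a skew product, and no computation enters the proof. The result has three limitations. Our parameters lie near $(a,b)=(2,0)$, so we do not certify the point $(1.51,0.08)$ of [1]. All our noise levels are positive, and the deterministic limit is not treated. Finally, several attractors coexist at the lower levels, which is why $U$ is needed and why Theorem 1(b) gives only positive probability.

## Supplemental materials

### S1. Critical orbits and expansion

Let $f_a(x)=a-x^2$ and $f=f_2$. The itinerary of a point is the sequence of signs along its orbit.

Fix $n$ and let $\ell$ be large. Consider a sequence consisting of $+$, then $\ell$ minus signs, then a word that starts with $+$ and has no run of more than $n+1$ minus signs. The word is either finite and followed by $0$, or equal to $(+-)^\infty$. Such a sequence dominates its shifts in the kneading order. By the realization theorem for the quadratic family [15], it is the itinerary of the critical value of some $f_{a_*}$ with $1<a_*<2$.

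Put
$$\delta=2-a_*,\qquad c_i=f_{a_*}^i(0),\qquad D_i=\prod_{l=1}^i(-2c_l),\qquad D_0=1.$$
Let $p\le\infty$ be the period of $0$. The constants $c,C>0$ below do not depend on $\ell$ or $p$.

Since $f_{a_*}(x)-x\ge\delta$ on $[c_2,0]$, we have $\delta\le2/(\ell-1)$. Since $|c_i-f^i(0)|\le4^i\delta$ and $c_{\ell+2}>0$, we have $\delta\ge c4^{-\ell}$.

We use the metric $dx/\sqrt{4-x^2}$ on $(-2,2)$, which has total length $\pi$. In it, the map $x\mapsto2-x^2-e$ with $0<e\le2\delta$ expands by at least

$$\frac{2|x|}{\sqrt{x^2+2\delta}}\ge1.9\qquad\text{when }x^2\ge20\delta.\tag{3}$$

We claim that

$$|c_i|\ge c\quad(1\le i<p),\qquad |D_j/D_i|\ge c\,1.9^{\,j-i}\quad(0\le i\le j<p).\tag{4}$$

Indeed, a close approach to $0$, or to $\pm2$ after the initial run, would produce a second long run of minus signs. The second bound then follows from (3) if $c_{j+1}$ is away from $\pm2$. Otherwise $j+1\le\ell+1$, and every factor $|2c_l|$ with $l\le j$ exceeds $2$.

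The next lemma is the binding estimate of Benedicks and Carleson [16].

**Lemma 2.** There is $\gamma_1>0$ with the following property. Suppose that $x_{i+1}=f_{a_*}(x_i)+g_i$, $|g_i|\le g$, $|x_0|\le d$, $1\le L\le p$, and $(d^2+g)|D_{L-1}|\le\gamma_1$. Then
$$|x_i-c_i|\le C(d^2+g)|D_{i-1}|\quad(1\le i\le L),$$
$$\sum_{1\le i<L}|x_i/c_i-1|\le C(d^2+g)|D_{L-1}|\le\tfrac12 .$$

*Proof.* Iterating the difference equation gives

$$\frac{x_j-c_j}{D_{j-1}}=-x_0^2+\sum_{i=0}^{j-1}\frac{g_i}{D_i}-\sum_{i=1}^{j-1}\frac{(x_i-c_i)^2}{D_i}.\tag{5}$$

By (4), the first two terms are $O(d^2+g)$. By induction and (4), the last is at most $C'\gamma_1(d^2+g)$. This closes the induction for small $\gamma_1$. Summing gives the second bound. ∎

Fix a small $\gamma>0$, put $V=(-\gamma,\gamma)$, and take $\ell$ so large that $20\delta\le\gamma^2$. For small $\gamma_1$ and $\gamma$, the points $x_i$ of Lemma 2 avoid $V$ when $1\le i\le L$ and $i<p$.

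### S2. The one-dimensional chain

We prove Lemma 1. Positivity results of this kind belong to the theory of stochastic stability [17], and we include a proof for our noise law.

*Trapping.* Let $g=4\sigma/3$. For confined $\alpha$, the number $R_0=\alpha+g$ lies in $(1,2-2g)$, so $R_0(2-R_0)>2g$. Hence for $R$ slightly larger than $R_0$, (2) maps $[-R,R]$ into its interior.

*Uniqueness.* The density of $\zeta$ is continuous, at most $1/2$, and positive on $(-4/3,4/3)$. Thus distinct ergodic stationary measures have disjoint supports. A compact support is a finite union of intervals, mapped by $f_\alpha$ into its interior, so some of these intervals form a cycle.

Either this cycle contains $0$, or an iterate maps one interval increasingly into its own interior. In the second case the interior contains a nonrepelling periodic orbit, which attracts the critical point by Fatou's theorem. In both cases the critical orbit eventually stays in the support. So there is only one ergodic measure.

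*Continuity.* The transition operator $P$ is compact on $C[-R,R]$. With $\varphi(y)=\log|2y|$, the function $P\varphi$ is continuous. By uniqueness and the Fredholm alternative, there is a continuous $\psi$ with

$$P(\varphi+\psi)-\psi=\chi.\tag{6}$$

The left side changes uniformly little when $(\alpha,\sigma)$ is varied with $\psi$ fixed. Integrating against the new stationary measure proves continuity of $\chi$.

*Negative exponents.* Parameters with an attracting cycle are dense [18]. For small $\sigma$, a small neighborhood of that cycle is invariant and carries the stationary measure. Hence $\chi<0$.

*Positive exponents.* Let $\alpha=a_*$ with $p=\infty$ and $\ell$ large. Cut an orbit of (2) into segments. Outside $V$, a segment is one step. From a point with $d=|y|<\gamma$, it has the largest length $L$ allowed by Lemma 2. Every visit to $V$ starts a segment.

In the second case $|D_{L-1}|\ge\gamma_1/(4(d^2+g))$. So, for small $\gamma$, the metric expansion is at least
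$$\frac{cd}{d^2+g}\ge2\min\Big(1,\frac d{K_1g}\Big),$$
where $K_1$ is a constant. The metric is equivalent to the Euclidean one on $[-R,R]$. The ergodic theorem gives

$$\chi\ge\nu\log1.9-\mathbb E\log^+(K_1g/|y|),\tag{7}$$

where the lower frequency $\nu$ of segments is positive and at least $\mathbb P(y\in V)$.

Without noise, a segment from distance $d$ has length $O(\log(1/d))$ and expands by at least $\max(2,c/d)$. An orbit that ends at $0$ consists of whole segments. Given $M$, we can therefore find $Q$ and $\gamma'<\gamma/2$ such that $|(f_\alpha^Q)'(y)|\ge M$ whenever $|y|\le1+\alpha/2$ and $|f_\alpha^Q(y)|\le\gamma'$.

Now let $\sigma$ be small. If $|f_\alpha^Q(y_0)|>\gamma'$, then $|y_Q|>K_1g$. Otherwise $y_Q\in V$, and its derivative with respect to the first noise variable has modulus at least $\sigma M/8$. Its conditional density is then at most $4/(\sigma M)$.

The last term of (7) is thus at most $(CK_1/M)\,\mathbb P(y\in V)$. Taking $M$ large gives $\chi>0$. ∎

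### S3. Design of the window

Define
$$W(x)=x-\sum_{i\ge1}4^{-i}f^i(x),\qquad\text{so that}\qquad W(2\cos\vartheta)=2\sum_{i\ge0}4^{-i}\cos2^i\vartheta .$$

The function $S(\vartheta)=\sum_{i\ge0}2^{-i}\sin2^i\vartheta$ is at least $\sin\vartheta-\frac12>0$ on $[\pi/4,\pi/2]$. The identity $S(\vartheta)=\sin\vartheta+\frac12S(2\vartheta)$ extends positivity to $(0,\pi/2]$. So $W$ increases strictly on $[0,2]$. For $x\le0$,
$$W\le2\big(\cos\vartheta+\tfrac14\cos2\vartheta+\tfrac1{12}\big)\le-\tfrac13=W(0).$$

Choose $\alpha_0$ and $\beta>0$ so that $\hat\alpha=\alpha_0-\beta W$ satisfies $\hat\alpha(1.9)=3$ and $\hat\alpha(1.95)=-1$. Then $\hat\alpha(x)$ is leaky for $x\notin(1.9,1.95)$. Each entry $\alpha_{ij}$ is attained at one point of that interval.

*Marks.* Choose $o_{ij}>0$ with $\sum_jo_{ij}=1$ for every $i$, such that $1$ and all $o_{ij}$ with $j<m$ are rationally independent. For large even $p$, choose integers
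$$k_{ij}=o_{ij}p+O(1),\qquad\sum_jk_{ij}=p+1,$$
with parities independent of $p$. We call them marks. If $m$ is odd, let list 1 have exactly one odd mark, and let all marks of the other lists be odd.

*The critical orbit.* Write $z_k=c_{p-k}$ for the point $k$ steps before the return to $0$. Give $z_k$ the sign $+$ for odd $k$ and $-$ for even $k$, with two exceptions.

- The $\ell$ signs following that of $z_{p-1}$ are minus, where $\ell=\sqrt p+O(1)$ is odd.
- The $n$ signs starting at $z_{k_{ij}}$ copy the $f$-itinerary of the point where $\hat\alpha=\alpha_{ij}$. Either sign may be used for $0$. We call these $n$ positions a *tuning word*.

S1 provides $a_*$. As $p\to\infty$, $z_{k_{ij}}$ converges to a point within $2\pi2^{-n}$ of the chosen point. Fix $n$ large and replace each $\alpha_{ij}$ by $\lim\hat\alpha(z_{k_{ij}})$. This is harmless, since $\chi$ is continuous and our hypotheses on the lists are open. From now on $o(1)$ refers to $p\to\infty$.

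A point above $1.9$ has an itinerary starting with $+--$. This occurs only at positions in tuning words and at $z_{p-1}=2-o(1)$. Hence $\hat\alpha(z_k)$ is leaky outside the tuning words.

**Lemma 3.** For large $p$, suppose $k_1,\dots,k_m$ lie in tuning words and $\sum k_j\equiv1\pmod p$. Then they are the marks of one list, in some order.

*Proof.* Let $\nu_{ij}$ count those in word $(i,j)$. Then $\sum\nu_{ij}o_{ij}$ is within $O(1/p)$ of an integer. There are finitely many possible $\nu$, so it is an integer. Independence gives $\nu_{ij}=\nu_{im}$ for all $j$. Since $\sum\nu_{ij}=m$, each word of one list is used exactly once.

A mark is the largest position in its word, so $p+1-mn<\sum k_j\le p+1$. The congruence forces equality. ∎

*Parameters.* Let $\Lambda=|D_{p-1}|$, so $c\,1.9^p\le\Lambda\le4^p$. Our open set is given by requiring
$$\Lambda^2(a-a_*),\quad\Lambda^2b,\quad\Lambda^2\varepsilon\qquad\text{to be within }1/p\text{ of}\qquad\tfrac32\alpha_0,\quad\beta,\quad\sigma,$$
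respectively. All estimates below are uniform on this set. Since $\Lambda^{-2}=o(\delta)$, the box $\Omega$ is invariant.

Put $y_t=D_{p-1}x_t$. For bounded $y_t$, equation (5) gives

$$y_{t+mp}=\hat\alpha(x_{t-1})-y_t^2+\sigma\sum_{i=0}^{p-1}\frac{\xi_{t+(i+1)m}}{D_i}+o(1),\tag{8}$$

uniformly in the noise. To see this, note that the last sum in (5) is $O(\Lambda^{-3})$. For fixed $i\ge1$ we have $D_i\to-4^i$ and $x_{t-1+im}=f^i(x_{t-1})+o(1)$, and (4) controls the tails. Hence $\sum1/D_i\to2/3$ and $\sum x_{t-1+im}/D_i=W(x_{t-1})+o(1)$. The noise sum in (8) is within $o(1)$ of a copy of $\zeta$.

*Locking.* A *countdown* is a function $k(t)\in\mathbb Z/p$ with $k(t+m)=k(t)-1$. Its *lags* $k(t-1)-k(t)$ depend only on the channel. They sum to $1$ modulo $p$, and any lags with this sum come from a countdown.

An orbit is *locked* into a confined list at time $T$ if there is a countdown whose lags are the marks of that list, in some order, such that
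$$|y_t|<R\qquad\text{whenever }k(t)=0\text{ and }T-2mp<t\le T.$$
Here $R$ is the trapping radius of the entry attached to the lag of that channel.

At such a time $t>T-mp$, Lemma 2 gives $x_{t-1}=z_{k_j}+o(1)$, where $k_j$ is the lag. By (8) and induction, locking persists for every later noise sequence.

*Proof of (D).* Except at a fraction $o(1)$ of positions, $z_k$ is within $o(1)$ of the two-cycle of $f$. So, except at a fraction $o(1)$ of times,
$$x_t=\tfrac12+\tfrac{\sqrt5}2s_t+o(1),\qquad s_t=-(-1)^{k(t)}.$$
We have $s_{t-1}=-s_t$ exactly when the lag is odd. If all lags are odd, $(-1)^ts_t$ is constant. If exactly one is odd and $m$ is odd, $(-1)^ts_t$ has period $m$ and mean $\pm1/m$. Existence of the limit $\Gamma$ is shown in S5. ∎

### S4. Selection of the pattern

We prove (A) and (B) by treating the noise values as controls. Fix a large constant $K$ and let $Z=[-K/\Lambda,K/\Lambda]$. A time $t$ is a *hit* if $x_t\in Z$. It is an *exit* if, in addition, $x_{t+mp}\notin Z$.

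*Tracking.* The following feedback is in the spirit of [19]. Let $\hat z_i$ be an orbit of $f_{a_*}$ that stays away from $\pm2$, and away from $0$ except possibly at its last point. Put

$$h_i(x)=-\sum_{l=0}^{Q-1}\frac{a-a_*-bf^l(x)}{\prod_{j=i}^{i+l}(-2\hat z_j)}=O(\Lambda^{-2}).$$

For a finite orbit, omit the terms that involve its last point or go beyond it. By (3),
$$-2\hat z_ih_i(x_{t-1})+a-a_*-bx_{t-1}=h_{i+1}(x_{t+m-1})+\big(O(1.9^{-Q})+o(1)\big)\Lambda^{-2}.$$

Fix $Q$ large. If $|x_t-\hat z_i-h_i(x_{t-1})|\le\varepsilon/20$, then a control of modulus at most $1/2$ achieves
$$x_{t+m}=\hat z_{i+1}+h_{i+1}(x_{t+m-1}).$$
It depends continuously on the state and works whatever the other channels do. A channel is *held* if it tracks the positive fixed point of $f_{a_*}$, which is $1+o(1)$.

**Lemma 4.** Fix a sufficiently small $\rho>0$, and let $p$ be large. Consider an orbit with controls of modulus at most $3/4$, in which some channel has no hit or has an exit. Changing controls by at most $1/8$ produces a continuous one-parameter family of finite orbits with these properties: the other channels are unchanged, the chosen channel changes by at most $5\rho$, and its last values fill an interval longer than $\rho$.

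*Proof.* Start at the exit if there is one. Let $X_i$ be the interval reached in this channel after $i$ steps, when its controls vary by $1/8$ and the predecessor is kept fixed. Take $\rho\le\gamma$ with $b\rho\le\varepsilon/8$. While $|X_i|\le\rho$, the controls of the next channel can cancel the effect of these changes. It therefore suffices to show that some $|X_i|$ exceeds $\rho$, since the first such interval has length at most $5\rho$. Suppose that none does.

If $X_i$ misses $V$, its metric length grows by a factor $1.9$ in one step.

Suppose that $X_i$ meets $V$ and $X_i\not\subset Z$. Then $d=\max_{X_i}|x|$ lies in $(K/\Lambda,2\gamma]$, and the perturbations of $f_{a_*}$ are at most $d^2$. Let $L\le p$ be maximal with $2d^2|D_{L-1}|\le\gamma_1$. Since $|f(X_i)|\ge d|X_i|/2$, Lemma 2 gives
$$|X_{i+L}|\ge\tfrac14\,d\,|D_{L-1}|\,|X_i|.$$
The factor is at least $\gamma_1/(64\gamma)$ if $L<p$, and at least $K/4$ if $L=p$. So the metric length at least doubles, and it grows by at least $K/5$ if $L=p$.

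If there is no hit, no $X_i$ lies in $Z$. The metric length is then unbounded, which is impossible.

In the case of an exit, varying the first control gives $|X_p|\ge\sigma/(9\Lambda)$. By (8), the given orbit has $|y|>K$ after $p$ steps and $|y|\ge K^2-C>K$ after $2p$ steps. Both $X_p$ and $X_{2p}$ lie within $O(1/\Lambda)$ of $0$, so the case $L=p$ applies twice. Thus $X_{3p}$ has metric length at least $K^2\sigma/(450\Lambda)$. For large $K$ this exceeds the metric length of $Z$. The growth then continues indefinitely, again a contradiction. ∎

*Capturing a channel.* In the situation of Lemma 4, the chosen channel can be made held without losing channels that are already held. Indeed, those channels are unchanged, and their functions $h$ change by at most $Cb\rho\le\varepsilon/20$. So their feedback can resume.

A fixed iterate of $f$ maps every interval of length $\rho$ onto $[-2,2]$. After that many further steps, the values of the chosen channel cover $[-1.9,1.9]$ as the family parameter varies. By the intermediate value theorem, one member satisfies the holding condition exactly.

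*Controlling the rescaled chain.* In (8), controls of modulus at most $3/4$ can add any number in $[-\sigma,\sigma]$, up to $o(1)$, independently for each channel and period. For the limiting equation $y'=\alpha-y^2+\text{control}$, we have two facts.

- If $\alpha$ is leaky, every $y$ can be driven out of $[-K,K]$. For $\alpha\le-1$, zero control gives $y'\le y-3/4$. For $\alpha>2-\sigma$, raise the parameter above $2$. The nonescaping set is then nowhere dense, and the first control can avoid it.
- If $\alpha$ is confined, every $y$ can be driven out of $[-K,K]$ or into $(-R,R)$. Let $\bar y>R$ solve $\bar y^2-\bar y=\alpha$. With zero control, $|y|>\bar y$ escapes, while $R\le|y|<\bar y$ gives $-|y|<y'<R$ and eventually enters $(-R,R)$. If $|y|=\bar y$, first apply a small control.

By compactness, these controls have bounded length and tolerate errors $o(1)$, uniformly for $\alpha$ in compact sets.

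*From one held channel to all.* The channel after a held one has $\hat\alpha(x_{t-1})>3$. Under zero control it either never hits, or it hits and can then be driven to an exit. So it can be captured. Going around the ring, we hold all channels.

*From held channels to a confined list.* Choose a countdown with the marks of that list as lags. Let $k_0$ be the largest mark. Extend $z_{k_0},\dots,z_0=0$ backward by the branch $+\sqrt{a_*-z}$. The extension converges to the positive fixed point.

Choose a window of $mp$ times far enough in the future. Each held channel can then switch to tracking this orbit, arriving at $0$ at its time with $k(t)=0$ in the window. At that time its predecessor is within $o(1)$ of the required mark, by tracking or by Lemma 2. By (8), the orbit becomes locked.

*Proof of (A).* From any state, apply zero controls. If some channel has no hit or has an exit, capture it and proceed as above.

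Otherwise every channel eventually hits once every $p$ steps. The hits define a countdown with lags $k_j$, and until an exit the channels obey (8) with parameters $\hat\alpha(z_{k_j})+o(1)$. By Lemma 3, either one of these parameters is leaky or the lags are the marks of a confined list. We can therefore force an exit or locking.

In every case, finitely many controls of modulus less than $1$ lead to locking, which is an open condition. Compactness of $\Omega$ gives a uniform time and a uniform positive probability. The Markov property gives locking almost surely. ∎

*Proof of (B).* Let $U$ consist of the final states of orbit segments that start in the interior of $\Omega$ and end locked into list 1. It is nonempty, because we may start with all channels held. It is open, because each step of (1) is a diffeomorphism.

These segments remain admissible at higher noise. If list 1 is leaky there, we can force an exit, hold all channels, and reach any confined list. Nearby controls do the same, so this has positive probability. ∎

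### S5. The Lyapunov spectrum

It remains to prove (C). The difficulty is the lower bound, because the channels visit the critical region and the coupling can cause cancellations.

The $N$-step transition probabilities have bounded densities on $\Omega$. By Doeblin's theorem [20], the time-averaged laws from any initial state converge in total variation to a mixture of finitely many ergodic stationary laws. The multiplicative and ordinary ergodic theorems therefore show that the exponents and $\Gamma$ exist almost surely from every state.

Condition on a locked history. Number the channels $1,\dots,m$, let $\chi_j$ be the exponent of the entry in channel $j$, and let $S_q$ be the sum of the $q$ largest $\chi_j$. Put $G_q=mp(\lambda_1+\dots+\lambda_q)$.

*Nearly diagonal form.* Tangent vectors obey $v_{t+m}=-2x_tv_t-bv_{t-1}$. When $k(t)=p-i$ with $1\le i\le p$, write $v_t=(D_{i-1}/D_{p-1})w_t$. Then
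$$w_{t+m}=d_tw_t+O(\Lambda^{-1})w_{t-1},$$
where $d_t=-2y_t$ at hits and $d_t=x_t/c_i$ otherwise. By Lemma 2, the latter factors multiply to $1+O(\Lambda^{-1})$ between hits.

Index the state by $0,\dots,m$, with $0$ the oldest value, and multiply coordinate $0$ by $\Lambda^{-1/2}$. The derivative over the $l$th period of $mp$ steps becomes

$$A_l=\operatorname{diag}(0,-2y_{1,l},\dots,-2y_{m,l})+O(e^{-p/5}),\tag{9}$$

where $y_{j,l}$ is the value at the hit of channel $j$. Here we used $p\Lambda^{-1/2}=O(e^{-p/5})$.

*Large deviations.* The same calculation gives $\partial y_{t+mp}/\partial\xi_{t+m}=\sigma+o(1)$ at a hit $t$. Hence $y_{t+mp}$ has a uniformly bounded conditional density.

By (6) and (8), a sum of $s$ consecutive terms $\log|2y_{j,l}|-\chi_j$ is therefore a martingale plus $O(1)+s\,o(1)$. The increments have uniformly bounded conditional exponential moments of order $1/2$. For fixed $\tau>0$ and large $p$, Chernoff's bound gives

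$$\Big|\sum_l(\log|2y_{j,l}|-\chi_j)\Big|\le\tau(s+p),\tag{10}$$

except with conditional probability $2e^{-c_\tau p}$. Choose $\tau<1/(30m)$ so that $2m\tau$ is less than every nonzero gap between the $\chi_j$.

Divide time into blocks of $B=p^3$ periods, each preceded by one separating period. Call a block *good* if (10) holds for every channel and every subinterval. A block is bad with probability at most $CB^2e^{-c_\tau p}$.

*Upper bound.* Write $\bigwedge^qA_l=\Delta_l+\mathcal E_l$, where $\Delta_l$ is the exterior power of the diagonal matrix in (9) and $\|\mathcal E_l\|\le Ce^{-p/5}$.

In a good block, a product of $s$ consecutive $\Delta_l$ has norm at most $e^{s(S_q+m\tau)+m\tau p}$. Expanding in the $\mathcal E_l$ bounds the block product by $2e^{B(S_q+m\tau)+m\tau p}$. Bad blocks have norm at most $C^B$. Hence

$$\mathbb E\,G_q\le S_q+m\tau+o(1).\tag{11}$$

*One principal minor.* Suppose that $q=m$, or that the $q$th and $(q+1)$st largest $\chi_j$ differ. Let $I$ be the set of channels with the $q$ largest values, and let $\Phi$ be the principal $I$-minor of a block product. Our diagonal periodic rescaling does not change $\Phi$.

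In a good block, the product of any diagonal entry of $\Delta_l$ over a subinterval is at most $e^{2m\tau p}$ times that of the $I$ entry, in modulus. Also $|(\Delta_l)_{II}|\ge ce^{-m\tau p}$. So a term of $\Phi$ with $j$ factors $\mathcal E_l$ is at most $(Ce^{-p/10})^j$ times the leading term. There are at most $B^j$ placements of these factors. Thus, in a good block,

$$\log|\Phi|\ge B(S_q-m\tau)-m\tau p-1.\tag{12}$$

*Excluding cancellation.* We average over one variable, as in Wegner's estimate [21]. If $x^*$ is a function of finitely many $x_s$ with $s\ne t$, then

$$\mathbb P(|x_t-x^*|\le\eta)\le10\,\eta/\varepsilon.\tag{13}$$

To prove this, condition on the values before $t$. The joint density of $x_t,\dots,x_T$ is at most $(2\varepsilon)^{-(T-t+1)}$. Project its support along $x_t$. Given the preceding remaining coordinates, each remaining coordinate lies in an interval of length $2\varepsilon$. The two exceptions are $x_{t+m}$ and $x_{t+m+1}$, for which lengths $10\varepsilon$ and $4\varepsilon$ suffice. The projection has volume at most $10(2\varepsilon)^{T-t}$, and (13) follows.

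In particular, the negative part of $\log|x_t-x^*|$ has $L^2$ norm $O(p)$.

Now consider a polynomial that is affine in each of $M$ selected variables $x_t$, and let $\Phi_0$ be the coefficient of their product. Factoring one variable at a time writes it as $\Phi_0\prod(x_t-x_t^*)$, where $x_t^*$ does not involve $x_t$. Its logarithmic modulus is thus at least $\log|\Phi_0|$ minus a variable of $L^2$ norm $O(Mp)$.

In the original coordinates, the derivative over $m$ steps is a constant matrix plus $-2\operatorname{diag}(0,x_t,\dots,x_{t+m-1})$. Its $q$th exterior power is affine in each of these variables. The coefficient of the product of the variables in the channels of $I$ is $(-2)^q$ times the coordinate projection onto $I$. We use this twice.

First, select all variables of the channels of $I$ in one block. Then $|\Phi_0|\ge1$, so the negative part of $\log|\Phi|$ has $L^2$ norm $O(Bp^2)$. By the Cauchy–Schwarz inequality, bad blocks cost only $o(1)$ in $\mathbb E\log|\Phi|$.

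Second, take the principal $I$-minor over many blocks, and select the variables of the channels of $I$ in the separating periods. Then $|\Phi_0|$ is a power of $2$ times the product of the moduli of the block minors. The loss is $O(p^2)=o(B)$ per block. With (12), this gives

$$\mathbb E\,G_q\ge S_q-m\tau-o(1).\tag{14}$$

*Conclusion.* The sequence $G_q$ is concave, $G_0=0$, and $S_q$ is linear between the indices covered by (14). So (14) holds for every $q\le m$.

The bounds (11) and (14) are uniform over locked histories. Conditioning on longer and longer histories, the martingale convergence theorem shows that $G_q$ itself satisfies them almost surely. Take $\tau$ small and then $p$ large, and subtract consecutive values of $G_q$. This gives the assertion about $\lambda_1,\dots,\lambda_m$.

Finally, the Jacobian has modulus $b$, so $\lambda_N=\log b+O(1/p)<0$. This proves (C) and completes the Proposition. ∎
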